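\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Push}{Push}
\DeclareMathOperator{\SL}{SL}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\hat}{\widehat}
\renewcommand{\bar}{\overline}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

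\title[Monodromy via unions of lines]{Monodromy of complete intersection curves\\ via unions of lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Banerjee and Salter proved that the topological monodromy group of the smooth complete intersection curves of a given multidegree is an $r$-spin mapping class group. We give a short proof with no induction on the multidegree. It takes place on a single curve, a smoothing of a union of lines, where the theorem comes down to the triviality of one covering space.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n \ge 2$ and a multidegree $\bd = (d_1, \dots, d_{n-1})$. Inside
\[
V_\bd = \prod_{k=1}^{n-1} H^0(\CP^n; \cO(d_k))
\]
lies the open set $U_\bd$ of tuples $f$ whose differentials have rank $n-1$ all along their common zero locus $Z(f)$. Choose a base curve $C = Z(f)$ in this family. Parallel transport defines a homomorphism from $\pi_1(U_\bd)$ to the mapping class group $\Mod(C)$. Its image $\Gamma_\bd$ is the {\em topological monodromy group}.

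Writing $g$ for the genus of $C$, adjunction gives
\[
K_C \cong \cO_C(r), \qquad r = \sum d_k - n - 1, \qquad 2g-2 = r \prod d_k.
\]
When $r \ge 1$, the root $\cO_C(1)$ of $K_C$ is an {\em $r$-spin structure} $\phi_\bd$. It is defined over the whole family, so $\Gamma_\bd$ lies in its stabilizer $\Mod(C)[\phi_\bd]$. For $r = 1$ the stabilizer is all of $\Mod(C)$, and we give the symbol the same meaning for $r \le 0$. The purpose of this paper is to give a simpler proof of the following two theorems of Banerjee and Salter \cite{BS24}.

\begin{maintheorem}\label{thm:A}
Every multidegree $\bd$ satisfies $\Gamma_\bd = \Mod(C)[\phi_\bd]$.
\end{maintheorem}

One can also vary only the last equation. For $n \ge 3$, let $X \subset \CP^n$ be a smooth complete intersection surface of multidegree $(d_1, \dots, d_{n-2})$. Take $C \subset X$, and let $\Gamma_{X,\bd}$ be the monodromy group of the smooth sections of $X$ by hypersurfaces of degree $d_{n-1}$.

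\begin{maintheorem}\label{thm:B}
Every such $X$ and $\bd$ satisfy $\Gamma_{X,\bd} = \Mod(C)[\phi_\bd]$.
\end{maintheorem}

\begin{remark}[What is assumed]
We use classical facts about Lefschetz pencils \cite{Lam} and mapping class groups \cite{FM}, and the basic properties of winding numbers \cite{HJ}. The only further input is the theorem of Calderon and Salter that $r$-spin mapping class groups are generated by the nonseparating Dehn twists they contain (Theorem \ref{thm:CS}). No result of \cite{BS24} is used.
\end{remark}

\para{Idea of proof} Degenerate each equation to a product of linear forms. The curve becomes a union of lines, whose dual graph is the $1$-skeleton of a product of simplices. Thus $C$ is a union of holed spheres, one for each vertex, joined by necks, one for each edge. Each neck is a vanishing cycle. Each $2$-face also carries vanishing cycles, and we can prescribe how they cross any one of the spheres.

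Now take a simple closed curve $b$ enclosing two holes of one sphere. Cut $C$ along $b$, and consider the loops along which one side of $b$ can be pushed by an element of $\Gamma_\bd$. They form a subgroup of a fundamental group, and so define a covering space. The subgroup is invariant under twists about vanishing cycles that miss $b$. Because of this, if a loop upstairs crosses the preimage of a vanishing cycle just once, that vanishing cycle tends to lift as well. Applying this observation sphere by sphere, we find that all necks and faces lift, and hence that the covering is trivial. So all pushes are available, and the theorem follows quickly.

\para{Previous work} The action of $\Gamma_\bd$ on homology was computed by Beauville \cite{Bea}. Theorem \ref{thm:A} for plane curves is due to Salter \cite{Sal19} and Calderon--Salter \cite{CS21}, building on Cr\'etois--Lang \cite{CL}. The general proof in \cite{BS24} is an induction on the multidegree, starting from canonical curves. It requires generators for simple braid groups, a lifting theory for vanishing cycles, explicit configurations depending on an Arf invariant, and the assemblage criterion for framed mapping class groups \cite{CS23} together with an extension to low genus. None of these is needed here. The sequel \cite{BS25} treats all simply connected algebraic surfaces without induction. It also uses braids and assemblages, and its ampleness hypothesis excludes low degrees.

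Several ideas below come from earlier work. Pushing a curve of winding number $\pm 1$, and enlarging a group of such pushes by Dehn twists, are due to Salter \cite[Sections 8, 9]{Sal19}; see also \cite[Section 3]{CS23}. Proposition \ref{prop:criterion} is a variant of his generation criterion, reproved here by the same method. Proposition \ref{prop:polygon} adapts the tacnode construction of \cite{BS24}, in which two nodes collide along a chosen arc. It finds the vanishing cycle as a real oval, in the manner of A'Campo \cite{AC} and Gusein-Zade \cite{GZ}. The new ingredient is the covering argument on the union of lines. It removes the need to know how different vanishing cycles intersect.

\para{Organization} Section \ref{sec:spin} gives the generation criterion. Section \ref{sec:lines} constructs the vanishing cycles, and Section \ref{sec:push} contains the covering argument. Both theorems are deduced in Section \ref{sec:proofs}.

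\section{Generating $r$-spin mapping class groups}\label{sec:spin}

In this section $S$ is a compact oriented topological surface, and ``curve'' means simple closed curve. Two curves are {\em dual} if they cross exactly once.

\subsection{Winding numbers} Let $\zeta$ be the oriented fiber of the unit tangent bundle $UTS$. An {\em $r$-spin structure} is a class $\phi \in H^1(UTS; \Z/r\Z)$ with $\phi(\zeta) = 1$. On a Riemann surface, an $r$th root of the canonical bundle determines such a class, compatibly with parallel transport \cite[Sections 2, 3]{Sal25}. Lifting an oriented curve $c$ by its tangent vector defines its {\em winding number} $\phi(c)$, which changes sign with the orientation. We use two properties \cite{HJ}, \cite[Section 3]{Sal19}.
\begin{itemize}
\item {\em Twist-linearity:} $\phi(T_c(d)) = \phi(d) + \langle d,c\rangle \phi(c)$, where $T_c$ is the Dehn twist.
\item {\em Homological coherence:} the winding numbers of the boundary components of a subsurface $S'$, oriented with $S'$ on the left, add up to $\chi(S')$.
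\end{itemize}
A nonseparating curve $c$ is {\em admissible} if $\phi(c) = 0$. By twist-linearity, this holds exactly when $T_c$ preserves $\phi$.

\begin{theorem}[{\cite[Proposition 6.1]{CS21}}]\label{thm:CS}
If $S$ is closed of genus $g \ge 5$ and $\phi$ is an $r$-spin structure, then the twists about admissible curves generate $\Mod(S)[\phi]$.
\end{theorem}

\subsection{A generation criterion} Call a nonseparating curve a {\em unit} if its winding number is $\pm 1$.

\begin{proposition}\label{prop:criterion}
Let $S$ be closed of genus $g$, with an $r$-spin structure $\phi$. Assume $g \ge 5$, or else $r = 1$ and $g \ge 2$. Let $b$ be a unit, and suppose $\Gamma \le \Mod(S)[\phi]$ contains the twist about every admissible curve dual to $b$. Then $\Gamma = \Mod(S)[\phi]$.
\end{proposition}

\begin{proof}
Let $O$ be the $\Gamma$-orbit of $b$. Every $x \in O$ inherits the property assumed of $b$. If $y$ is a unit dual to $x$, then $a = T_x^{\epsilon}(y)$ is admissible for some sign $\epsilon$. It is dual to $x$, and $y = T_a^{\epsilon}(x)$ by the braid relation. Therefore:
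\begin{equation}\label{eq:dual}
\text{every unit dual to a member of $O$ lies in $O$.}
\end{equation}
If $r = 1$, every nonseparating curve is both a unit and admissible. Any two such curves are linked by a sequence of successive duals, and their twists generate $\Mod(S)$ \cite[Chapter 4]{FM}. This finishes the case $r = 1$, so assume $g \ge 5$.

Suppose $x \in O$ and $y$ are disjoint units whose union is nonseparating. Choose a curve dual to both, and twist it about $x$ until it is a unit. Applying \eqref{eq:dual} twice gives $y \in O$.

Call a subsurface of genus two with one boundary component a {\em block}. Every block contains a unit. Indeed, twist-linearity and the Euclidean algorithm give an admissible curve in each of two disjoint one-holed tori, and a band sum of these two curves is a unit by homological coherence.

Moreover, any two blocks are linked by a sequence of blocks in which neighbors are disjoint. To see this we use Putman's trick \cite{Put}. Take the Humphries generators: a chain $c_1, \dots, c_{2g}$ and a curve meeting only $c_4$. Let $B$ and $B'$ be neighborhoods of the last four and the first four curves of the chain. The only generator that moves $B$ is $T_{c_{2g-4}}$, and it fixes $B'$, which is disjoint from $B$. Since $\Mod(S)$ is transitive on blocks, the claim follows.

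Starting from a block disjoint from $b$, we conclude that every unit in every block lies in $O$. Now let $a$ be admissible, and choose a unit $y$ in a block disjoint from $a$. Take a curve $z$ dual to both $a$ and $y$, and twist it about $y$ until it is a unit. Then $z \in O$ by \eqref{eq:dual}, so $T_a \in \Gamma$. Theorem \ref{thm:CS} completes the proof.
\end{proof}

\section{Smoothing a union of lines}\label{sec:lines}

In Sections \ref{sec:lines} and \ref{sec:push} we assume that $r \ge 0$ and that $d_k \ge 2$ for all $k$.

\subsection{Vanishing cycles} Suppose $f \in V_\bd$ and $Z(f)$ has an ordinary node at $x$. For $f' \in U_\bd$ close to $f$, the part of $Z(f')$ near $x$ is an annulus, whose core we call the {\em neck} at $x$. A simple closed curve $c \subset C$ is a {\em vanishing cycle} if parallel transport in $U_\bd$ carries it to such a neck, for some $Z(f)$ with no other singular point. In that case $T_c \in \Gamma_\bd$, by the Picard--Lefschetz formula.

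\begin{lemma}\label{lem:neck}
The neck at $x$ is a vanishing cycle, whatever other singularities $Z(f)$ has.
\end{lemma}

\begin{proof}
Let $W \subset V_\bd$ be a small ball about $f$. The set $W \cap U_\bd$ is connected, and transport within it preserves the neck. So it suffices to find a member of $W$ whose only singularity is a node at $x$. Add to each $f_k$ a small general form that is singular at $x$. The node survives. Since $d_k \ge 2$, such forms have no base point other than $x$, so Bertini's theorem removes all other singularities.
\end{proof}

\subsection{The polytope} Choose hyperplanes $H_{k,j}$, for $1 \le k \le n-1$ and $1 \le j \le d_k$, in {\em general position}: no $n+1$ of them have a common point. Let $f_k$ be an equation for $\bigcup_j H_{k,j}$. Then $Z(f)$ is a nodal union of the lines
\[
L_v = H_{1,j_1} \cap \dots \cap H_{n-1,j_{n-1}}, \qquad v = (j_1, \dots, j_{n-1}).
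\]
Two lines meet exactly when their indices differ in one coordinate. So the dual graph is the $1$-skeleton of the product of simplices
\[
\Delta = \Delta^{d_1-1} \times \dots \times \Delta^{d_{n-1}-1}.
\]
Each vertex of $\Delta$ has $r+2$ edges, and any two of them span a $2$-face, which is a triangle or a square. From now on ``face'' means $2$-face.

We take the base curve $C$ very close to $Z(f)$. It has a neck for each edge of $\Delta$, and we use the same letter for both. The necks cut $C$ into {\em pieces} $P_v$, each a sphere with $r+2$ holes, obtained from $L_v$ by removing disks about the nodes.

\begin{definition}
Let $\sigma$ be a face. A {\em $\sigma$-polygon} is a vanishing cycle on $C$ that crosses each neck of $\sigma$ once and misses all other necks. It therefore meets $P_v$ in a single arc for each vertex $v$ of $\sigma$, and misses the other pieces.
\end{definition}

\subsection{Constructing polygons}

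\begin{proposition}\label{prop:polygon}
Let $\alpha \subset P_v$ be an embedded arc joining two distinct necks, and let $\sigma$ be the face they span. Then some $\sigma$-polygon meets $P_v$ in $\alpha$.
\end{proposition}

\begin{proof}
Regard $\alpha$ as an arc $[0,1] \to L = L_v$ from a node $L \cap H$ to a node $x = L \cap H'$, missing the other nodes. Here $H$ and $H'$ belong to the arrangement. Fix an affine chart about $x$, and make $\alpha$ straight near $x$.

\para{Step 1: Shrinking the face} Move $H = H_0$ through hyperplanes $H_s$ with $H_s \cap L = \alpha(s)$, ending at a general hyperplane $H_1$ through $x$. We can keep the arrangement in general position for $s < 1$. Indeed, $H_s$ need only avoid the finitely many points where $n$ of the other hyperplanes meet. Those on $L$ are nodes, which $\alpha$ avoids. Each of the rest imposes a condition of complex codimension one on the hyperplanes through $\alpha(s)$.

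For $s < 1$ the union of lines keeps its combinatorial type. Following it by nearby smooth curves gives a parallel transport that respects necks and pieces, and takes $\alpha$ to $\alpha|_{[s,1]}$. So we may work with $s$ close to $1$.

Consider the $n+1$ hyperplanes consisting of $H_s$, $H'$, and the $n-1$ that contain $L$. Intersecting them $n$ at a time gives $n+1$ points, which tend to $x$ as $s \to 1$. The real simplex with these vertices is thus small, and misses all other hyperplanes. Its edge on $L$ is $\alpha|_{[s,1]}$.

\para{Step 2: A real oval} Let $y_0, \dots, y_n$ be the barycentric coordinates of this simplex. They are complex affine functions with $\sum y_i = 1$, and they define our $n+1$ hyperplanes. In the chart, the equations of the moved arrangement are
\[
f_k = u_k \prod_{i \in I_k} y_i,
\]
where $u_k$ has no zero on the simplex, and the sets $I_k$ partition $\{0, \dots, n\}$. Up to order, their sizes are $3,1,\dots,1$ if $\sigma$ is a triangle and $2,2,1,\dots,1$ if $\sigma$ is a square. Define a path in $V_\bd$ by
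\[
f_k^\epsilon = u_k \Big( \prod_{i \in I_k} y_i - \epsilon \Big), \qquad \epsilon \ge 0,
\]
and let $\gamma_\epsilon$ be the intersection of $Z(f^\epsilon)$ with the real simplex. Then $\gamma_0$ is a cycle of three or four segments, one on each line of $\sigma$, including $\alpha|_{[s,1]}$.

For $\epsilon > 0$, substitute $y_i = \epsilon^{1/|I_k|} e^{z_i}$ for $i \in I_k$. The equations $f_k^\epsilon = 0$ become $\sum_{i \in I_k} z_i = 0$, and these define a $2$-plane. Near $\gamma_\epsilon$, the algebraic curve is the level set
\[
\sum_k \epsilon^{1/|I_k|} \sum_{i \in I_k} e^{z_i} = 1
\]
in this plane, and $\gamma_\epsilon$ is its real locus. On the real plane the left side is proper with positive definite Hessian. Its minimum is at the origin, with value $\sum_k |I_k|\, \epsilon^{1/|I_k|}$, which equals $1$ for a unique $\epsilon_1 > 0$.

Hence for $0 < \epsilon < \epsilon_1$, the set $\gamma_\epsilon$ is a smooth circle along which $f^\epsilon$ has full rank. As $\epsilon \to \epsilon_1$ it shrinks to a node, and is the neck there. As $\epsilon \to 0$ it converges to $\gamma_0$. It rounds each corner along a real branch of a hyperbola, and so crosses the neck at that corner once.

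The curves $Z(f^\epsilon)$ may be singular elsewhere. But $V_\bd \setminus U_\bd$ has real codimension at least two, so we can perturb the path slightly into $U_\bd$ over any compact subinterval of $(0,\epsilon_1)$. The circles persist, by the implicit function theorem. By Lemma \ref{lem:neck} they are vanishing cycles. Taking $\epsilon$ small and transporting back along Step 1 gives the required polygon.
\end{proof}

\section{Pushes in the monodromy}\label{sec:push}

In this section $r \ge 1$. We write $\Gamma = \Gamma_\bd$ and $\phi = \phi_\bd$, and verify the hypothesis of Proposition \ref{prop:criterion}.

\subsection{The curve $b$ and its pushes} Let $o = (d_1, \dots, d_{n-1})$. Choose two edges $p,q$ at this vertex, spanning a face $\sigma_0$, and choose a $\sigma_0$-polygon $c_0$. Let $b \subset P_o$ be a simple closed curve that, with $p$ and $q$, bounds a pair of pants containing the arc $c_0 \cap P_o$. The rest of $P_o$ is a planar surface $P'$, bounded by $b$ and $r$ necks.

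Apply Proposition \ref{prop:polygon} to an arc from $p$ to a third neck that crosses $b$ once. This gives a vanishing cycle $a$ dual to $b$, so $a$ and $b$ are nonseparating. The vanishing cycles $a,p,q$ are nonseparating and their twists preserve $\phi$, so they are admissible. By homological coherence, $b$ is a unit.

Cut $C$ along $b$, and cap the boundary component on the side of the pants with a disk centered at $*$. Call the result $\bar C$. The pants become an annulus $A$, and $\partial \bar C$ is the copy of $b$ in $P'$. Pushing the disk around $\bar C$ and regluing defines a homomorphism \cite[Section 4.2]{FM}
\[
\Push: \pi_1(UT\bar C) \to \Mod(C).
\]
It sends the central element $\zeta$ to $T_b^{\pm 1}$, and a lift of the core of $A$ to $(T_pT_q^{-1})^{\pm 1}$. For $c$ disjoint from $b$, it satisfies $\Push(T_c(\xi)) = T_c \Push(\xi) T_c^{-1}$.

Let $\hat G = \Push^{-1}(\Gamma)$, and let $G$ be its image in $\pi_1(\bar C, *)$. Then $G$ contains $\pi_1(A,*)$. Both $\hat G$ and $G$ are invariant under $T_c$ for every vanishing cycle $c$ disjoint from $b$.

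\begin{proposition}\label{prop:allpushes}
$G = \pi_1(\bar C, *)$.
\end{proposition}

Let $\pi: (\tilde C, \tilde *) \to (\bar C, *)$ be the covering associated with $G$. A {\em lift} of a simple closed curve is a component of its preimage. The following lemma is what drives the proof.

\begin{lemma}\label{lem:crossing}
Let $c$ be a vanishing cycle disjoint from $b$. Let $\lambda$ be a loop in $\tilde C$ that crosses $\pi^{-1}(c)$ exactly once, on a lift $\tilde c$. Suppose $\tilde *$ is joined to $\lambda$ by a path $\delta$ that meets only degree-one lifts of $c$. Then $\tilde c$ has degree one.
\end{lemma}

\begin{proof}
The projection of $\delta \lambda \delta^{-1}$ lies in $G$, hence so does its image under $T_c$. This image is obtained by inserting a circuit of $c$ at each crossing. The circuits inserted along $\delta$ lift to loops, so the lift of $T_c(\pi\delta)$ from $\tilde *$ ends where $\delta$ does. It follows that $T_c(\pi\lambda)$ lifts to a loop at that point. By unique path lifting, the single circuit inserted along $\lambda$ must also lift to a loop.
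\end{proof}

\subsection{Removing a vertex} Let $F \subset \bar C$ be the union of the pieces $P_v$ with $v \ne o$ and the annulus $A$, which we also count as a piece. The boundary of $F$ consists of the $r$ necks of $P'$. Call all other necks {\em inner}. Let $\cV$ consist of $c_0$ and all $\sigma$-polygons with $o \notin \sigma$. These curves lie in $F$.

\begin{lemma}\label{lem:faces}\leavevmode
\begin{enumerate}
\item In each piece $P$ of $F$, the inner necks can be connected by a tree of disjoint arcs, each of the form $c \cap P$ with $c \in \cV$. The union of these arcs and necks carries $\pi_1(P)$.
\item Attaching disks to $F$ along the inner necks and the members of $\cV$ gives a simply connected space.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $A$ use $c_0$. For $P_v$, Proposition \ref{prop:polygon} lets us use any arc whose two necks span a face missing $o$.

If $v$ is not adjacent to $o$, at most one face contains both vertices. As $r + 2 \ge 3$, some edge $e$ at $v$ lies outside that face. Join $e$ to the other necks by disjoint arcs.

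If $v$ is adjacent to $o$, then any two edges at $v$ other than $vo$ span a face missing $o$. This suffices when $vo$ is not inner. When $vo$ is $p$ or $q$, start with the arc $c_0 \cap P_v$, which joins $vo$ to some neck $e$. Then join $e$ to the remaining necks by disjoint arcs.

The last assertion holds because $P$ is planar and at most one of its boundary components is not inner.

(2) Filling in the inner necks makes each piece a sphere or a disk. This reduces us to the graph of inner edges of $\Delta$, with $\sigma_0$ and the faces missing $o$ attached. Any edge loop can be moved off $o$ by sliding it across $\sigma_0$.

Define the height of a vertex to be the sum of its coordinates. Then $o$ is the unique highest vertex, and adjacent vertices have different heights. The graph is connected, since every vertex has a descending path to $(1, \dots, 1)$. Given a loop that misses $o$, let $v$ be a highest vertex on it. If the loop backtracks at $v$, cancel the two edges. Otherwise they span a triangle or square whose other vertices are lower than $v$. This face misses $o$, and we slide the loop across it. Repeating this contracts the loop.
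\end{proof}

\subsection{The covering is trivial}

\begin{proof}[Proof of Proposition \ref{prop:allpushes}]
Let $\tilde F$ be the component of $\pi^{-1}(F)$ containing $\tilde *$. The lifts of the inner necks cut it into {\em sheets}, each covering a piece. Call a sheet {\em good} if it has degree one, and so does every lift of a member of $\cV$ that meets it. We show that every sheet $Q$ is good, by induction on the number of necks one must cross to reach it from $\tilde *$.

Let $P = \pi(Q)$. By induction, a path $\delta$ leads from $\tilde *$ to $Q$ through good sheets. (If $\tilde * \in Q$, take the constant path.) It meets only degree-one lifts of inner necks and of members of $\cV$.

\para{Step 1: $Q$ has degree one} If $\tilde * \in Q$, this holds because $G$ contains $\pi_1(A,*)$. Otherwise $\delta$ ends on a degree-one lift of an inner neck of $P$. Starting there, we extend $\delta$ within $Q$ by lifting paths in the tree of Lemma \ref{lem:faces}(1).

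Suppose we have arrived at a degree-one lift $\tilde e$ of a neck $e$, and that the next arc $c \cap P$ leads from $e$ to $e'$. The arcs of the tree are disjoint, so our path has not crossed $\pi^{-1}(c)$ inside $Q$. Lemma \ref{lem:crossing}, with $\lambda = \tilde e$, shows that the lift $\tilde c$ crossing $\tilde e$ has degree one. Now apply the lemma to the neck $e'$, with $\lambda = \tilde c$. It shows that the lift of $e'$ which we reach next has degree one.

Thus the whole tree, with its necks, lifts homeomorphically to $Q$. Since it carries $\pi_1(P)$, the sheet $Q$ has degree one.

\para{Step 2: $Q$ is good} Let $c \in \cV$ meet $P$. The arc $c \cap P$ joins distinct boundary components, so it does not separate $P$. We can therefore extend $\delta$ within $Q$, avoiding $\pi^{-1}(c)$, to a boundary circle $\lambda$ of $Q$ that crosses $\pi^{-1}(c)$ once. By Lemma \ref{lem:crossing}, the unique lift of $c$ meeting $Q$ has degree one.

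\medskip
This completes the induction. All lifts in $\tilde F$ of inner necks and of members of $\cV$ have degree one, so the covering $\tilde F \to F$ extends over the disks of Lemma \ref{lem:faces}(2). Hence it is a homeomorphism.

\para{Step 3: Adding $P'$} Join one neck of $P'$ to the others by $r-1$ disjoint arcs in $P'$. By Proposition \ref{prop:polygon}, each arc extends to a polygon $c$ disjoint from $b$. It meets $F$ in a single arc joining distinct boundary components. The argument of Step 2, with $F$ in place of $P$, shows that the lift of $c$ meeting $\tilde F$ has degree one. So the union of $F$ with these arcs lifts homeomorphically to $\tilde C$. Its complement is a collar of $\partial \bar C$, and therefore $\pi$ has degree one.
\end{proof}

\subsection{Curves dual to $b$}

\begin{lemma}\label{lem:power}
$T_b^r \in \Gamma$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:allpushes}, $\hat G$ and the central element $\zeta$ generate $\pi_1(UT\bar C)$. So $\hat G$ is normal, with cyclic quotient $\Z/s\Z$ generated by $\zeta$, for some $s \ge 0$. The quotient map is an $s$-spin structure $\psi$ on $\bar C$. It is preserved by the twists about necks, because $\hat G$ and $\zeta$ are.

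Let $v$ be the other endpoint of the edge $p$. Every neck $e$ of $P_v$ is inner, and is dual to a member of $\cV$ by Lemma \ref{lem:faces}(1). Twist-linearity gives $\psi(e) = 0$. By homological coherence, $\chi(P_v) = -r$ vanishes modulo $s$. Hence $\zeta^r \in \hat G$.
\end{proof}

\begin{corollary}\label{cor:duals}
$\Gamma$ contains the twist about every admissible curve $a'$ dual to $b$.
\end{corollary}

\begin{proof}
The curves $a$ and $a'$ become arcs in $\bar C$ from the capping disk to $\partial \bar C$. Slide the disk along the first arc until it is next to the boundary, and then back out along the second. This gives $\xi$ with $\Push(\xi)(a) = a'$. By Proposition \ref{prop:allpushes}, $\Push(\xi) = h T_b^k$ for some $h \in \Gamma$ and $k \in \Z$.

Both $a$ and $T_b^k(a) = h^{-1}(a')$ are admissible, and $b$ is a unit. So twist-linearity shows that $r$ divides $k$. By Lemma \ref{lem:power}, $\Push(\xi) \in \Gamma$, and it conjugates $T_a \in \Gamma$ to $T_{a'}$.
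\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We know that $\Gamma_\bd \le \Mod(C)[\phi_\bd]$. If $r < 0$, then $g = 0$ and both groups are trivial. So let $r \ge 0$. If some $d_k = 1$, then $n \ge 3$, and fixing that equation gives a subfamily of complete intersections in $\CP^{n-1}$ with the same $r$ and the same spin structure. We may therefore assume that every $d_k \ge 2$.

If $r = 0$, then $C$ is a torus. A polygon and one of the necks it crosses are dual vanishing cycles, and their twists generate $\Mod(C) = \SL_2(\Z)$.

If $r \ge 1$, then $\prod d_k \ge 4$. Hence $g \ge 3$, and $g \ge 5$ when $r \ge 2$. Corollary \ref{cor:duals} and Proposition \ref{prop:criterion} give the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We may assume $g \ge 1$, and it suffices to show that $\Gamma_{X,\bd} = \Gamma_\bd$.

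Consider the pairs $(f,x)$ such that $f(x) = 0$ and $df$ has rank less than $n-1$ at $x$. They form a bundle over $\CP^n$ whose fiber is the product of a vector space and a determinantal variety, and is thus irreducible. So the discriminant $V_\bd \setminus U_\bd$ is irreducible, and $\pi_1(U_\bd)$ is normally generated by any one meridian.

Let $W \subset U_\bd \times H^0(\CP^n; \cO(d_{n-1}))$ consist of the pairs $(f,h)$ such that $f_1, \dots, f_{n-2}$ cut out a smooth algebraic surface on which $f_{n-1}$ and $h$ span a Lefschetz pencil. This set is Zariski open. It contains a pair whose surface is $X$ \cite{Lam}, which we take as basepoint.

Under a small change of $(f,h)$, the nodal members of the pencil move continuously and no new singular members appear. So the monodromy groups of the pencils are preserved by parallel transport in $W$. Since $\pi_1(W) \to \pi_1(U_\bd)$ is surjective, the monodromy group $\Gamma'$ of our pencil on $X$ is normal in $\Gamma_\bd$.

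This pencil has a nodal member. Otherwise a blowup of $X$ would be a $C$-bundle over $\CP^1$, with Euler characteristic $2(2-2g) \le 0$, which is impossible because $b_1(X) = 0$. The node is not a base point, so the pencil crosses the discriminant transversely there, and a loop about this member is a meridian. Thus $\Gamma' = \Gamma_\bd$. Since $\Gamma' \le \Gamma_{X,\bd} \le \Gamma_\bd$, the theorem follows.
\end{proof}

\end{document}
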